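\documentclass[10pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\err}{\mathcal{E}}

\begin{document}

\title[The restricted X-ray transform via random paths]{A short proof of uniform estimates for the X-ray transform restricted to polynomial curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the uniform mixed-norm estimates of Dendrinos and Stovall for the X-ray transform restricted to polynomial curves. The argument applies Jensen's inequality to a random path of points and lines. It yields the strong type endpoint bound that they conjectured, from which the other estimates follow by H\"older's inequality.
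\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $d\geq 3$. A curve $P:\R\to\R^{d-1}$ singles out a $d$-parameter family of lines in $\R^d$, the pair $(t,y)\in\R\times\R^{d-1}$ corresponding to the line $\{(s,y+sP(t)):s\in\R\}$. Integration over these lines defines the restricted X-ray transform
$$
Xf(t,y)=\int_\R f(s,y+sP(t))\,ds.
$$
The direction $t$ and the position $y$ play different roles, so one measures $Xf$ in the mixed norms
$$
\|g\|_{L^q(L^r)}=\Bigl(\int_\R\|g(t,\cdot)\|_{L^r(\R^{d-1})}^q\,dt\Bigr)^{1/q}.
$$

The available estimates deteriorate near the zeros of the torsion
$$
L=\det(P',P'',\ldots,P^{(d-1)}).
$$
Dendrinos and Stovall \cite{DS} showed that, for polynomial $P$, weighting $X$ by a power of $|L|$ removes this effect and gives bounds that are uniform over all curves of a given degree. Their result covers the whole conjectured segment of exponents, except that at one endpoint it is of restricted weak type. Here we prove the strong type bound at that endpoint directly, and so recover their theorem by a much shorter route.

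%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background and statement of results}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For $0\leq\theta\leq1$, define exponents by
$$
\Bigl(\frac1{p_\theta},\frac1{q_\theta},\frac1{r_\theta}\Bigr)
=(1-\theta)\,(1,0,1)+\theta\,\Bigl(\frac d{d+2},\frac d{d+2},\frac{d^2-d-2}{d^2+d-2}\Bigr),
$$
and set
$$
X_\theta f(t,y)=|L(t)|^{\frac{2\theta}{(d+2)(d-1)}}Xf(t,y),\qquad X_0=X.
$$

\begin{theorem}\label{T:main}
Let $d\geq3$, and let $P:\R\to\R^{d-1}$ be a polynomial of degree at most $N$. There is a constant $C$, depending only on $d$ and $N$, such that
\begin{equation}\label{E:main}
\|X_\theta f\|_{L^{q_\theta}(L^{r_\theta})}\leq C\|f\|_{L^{p_\theta}}
\end{equation}
for all $0\leq\theta\leq1$ and $f\in L^{p_\theta}(\R^d)$. In particular, for all measurable $E,F\subset\R^d$,
\begin{equation}\label{E:rwt}
\langle X_1\chi_E,\chi_F\rangle\leq C|E|^{1/p_1}\|\chi_F\|_{L^{q_1'}(L^{r_1'})}.
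\end{equation}
\end{theorem}

The main theorem of \cite{DS} consists of \eqref{E:main} for $\theta<1$ together with \eqref{E:rwt}. The case $\theta=1$ of \eqref{E:main} is the estimate left open in \cite[Conjecture 2.1]{DS}. It is listed as open in \cite{Biswas} even for the moment curve $(t,t^2,\ldots,t^{d-1})$, and we have not found it elsewhere.

For the moment curve, local mixed-norm bounds that are sharp apart from endpoints are due to Wolff \cite{Wolff} for $d=3$, Erdo\u gan \cite{Erdogan} for $d=4,5$, and Christ and Erdo\u gan \cite{CE} in general. Laghi \cite{Laghi} obtained the strong type bound at the point where $q_\theta=r_\theta$. Estimates at that point have since been extended to wider classes of curves and operators in \cite{DS2,CDSS}.

The proof in \cite{DS} has three stages. Restricted weak type bounds are obtained from Christ's method of refinements \cite{CCC} and a stopping time argument adapted from \cite{CE}. These are interpolated in mixed Lorentz spaces, and the quasi-extremizers of the resulting inequality are analyzed. Finally, strong type bounds are reached by the extrapolation method of \cite{ChQex} and real interpolation. None of these stages is needed below. Apart from textbook facts, we quote only the determinant inequality of Dendrinos and Wright \cite{DW}, which is also an input to \cite{DS}. For the moment curve it is just Vandermonde's formula.

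Several ideas are borrowed. Following a path of incidences and changing variables along it goes back to \cite{CCC}, and the Jacobian computation in Section~\ref{S:Jacobian} is that of \cite[Section 4]{DS}. That widely spread directions improve the Jacobian was exploited in \cite{CE}, and gains from the interaction of unequal scales underlie \cite{ChQex}. Averaging logarithms along a stationary random walk is a standard way to count paths in graphs; see for instance \cite{LS}. The passage between integral inequalities and entropy inequalities is as in \cite{CC}, and Lemma~\ref{L:separation} is an elementary relative of the logarithmic Hardy--Littlewood--Sobolev inequality \cite{CL,Beckner}. Our contribution is to apply the random walk to the functions themselves, without decomposing them, and to control the resulting errors by Lemmas~\ref{L:spacing} and~\ref{L:kernel}.

\subsection*{Outline of proof}
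Section~\ref{S:Prelim} puts the endpoint estimate in dual form and proves a lemma about one real random variable. Section~\ref{S:Jacobian} contains the Jacobian bound. The main argument is in Section~\ref{S:Endpoint}. There we choose a path of lines and points at random, change variables along it, and average the logarithm of the Jacobian. All the lines have the same distribution, so the torsion factors merge into a single term. The relevant length scales may fluctuate along the path, and this causes errors. However, the fluctuations also produce a gain, and the errors are bounded by the square root of that gain. Section~\ref{S:Interpolation} deduces the cases $\theta<1$.

\subsection*{Notation}
The letter $C$ and the constants implicit in $\lesssim$ depend only on $d$ and $N$. We write $x_\pm=\max\{\pm x,0\}$. Functions are taken to be Borel measurable, and $\PP$ and $\E$ denote probability and expectation.

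%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminary considerations}\label{S:Prelim}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

If $L\equiv0$, then $X_\theta=0$ for $\theta>0$, so until Section~\ref{S:Interpolation} we assume that $L\not\equiv0$. The dual exponents at $\theta=1$ are
$$
n:=p_1'=q_1'=\frac{d+2}2,\qquad \nu:=r_1'=\frac{n(d-1)}d,
$$
and the adjoint of $X$ is
$$
X^*g(s,x)=\int_\R g(t,x-sP(t))\,dt.
$$
The weight in $X_1$ is $|L|^{1/(n(d-1))}$. Absorbing it into the test function, we see by duality that the case $\theta=1$ of \eqref{E:main} is equivalent to
\begin{equation}\label{E:dual}
\int_{\R^d}(X^*g)^n\lesssim\int_\R G(t)^n|L(t)|^{-\frac1{d-1}}\,dt,
\qquad G(t):=\|g(t,\cdot)\|_{L^\nu},
\end{equation}
for all $g\geq0$.

A random variable $\xi$ with density $\rho$ should typically lie at distance at least about $1/\rho(\xi)$ from any prescribed point. The next lemma confirms this, up to an error measuring the fluctuation of $\rho(\xi)$.

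\begin{lemma}\label{L:separation}
Let $\xi$ be a real random variable having conditional density $\rho$ given a $\sigma$-algebra $\mathcal F$, and put $\beta=-\log\rho(\xi)$. If $c$ and $\sigma$ are real $\mathcal F$-measurable random variables, then
$$
\E\bigl(\beta-\log|\xi-c|\bigr)_+\leq C+2\,\E\log(1+|\beta-\sigma|).
$$
\end{lemma}

\begin{proof}
Let $k=\lfloor\beta-\sigma\rfloor$ and $Z=\beta-\log|\xi-c|-2\log(1+|k|)$. Fix an integer $j$ and $x>0$. On the event $\{k=j,\ Z>x\}$ we have
$$
\rho(\xi)\leq e^{-\sigma-j},\qquad |\xi-c|\leq e^{\sigma+j+1-x}(1+|j|)^{-2}.
$$
Conditioning on $\mathcal F$, we see that this event has probability at most $2e^{1-x}(1+|j|)^{-2}$. Summing over $j$ and integrating in $x$ gives $\E Z_+\leq C$. Since $1+|k|\leq2(1+|\beta-\sigma|)$, the lemma follows.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Jacobian estimates}\label{S:Jacobian}
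%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We use the following result; this formulation is recorded in \cite[Section 2]{Stovall}.

\begin{theorem}[Dendrinos--Wright \cite{DW}]\label{T:DW}
Let $Q:\R\to\R^d$ be a polynomial such that $L_Q=\det(Q',\ldots,Q^{(d)})$ is not identically zero. Then, apart from finitely many points, $\R$ is a union of disjoint open intervals $I_1,\ldots,I_{C_0}$ such that
\begin{equation}\label{E:DW}
|\det(Q'(\tau_1),\ldots,Q'(\tau_d))|\geq c_0\prod_{i=1}^d|L_Q(\tau_i)|^{1/d}\prod_{i<j}|\tau_j-\tau_i|
\end{equation}
whenever $\tau_1,\ldots,\tau_d$ lie in the same interval. Both $C_0$ and $c_0>0$ depend only on $d$ and the degree of $Q$.
\end{theorem}

We take $Q$ to be an antiderivative of $\Gamma=(1,P)$, so that $L_Q=L$. After subdividing at the zeros of $L$, we may assume that $L$ vanishes nowhere on the intervals $I_j$.

Let $m=\lceil d/2\rceil$. Suppose that $(t_0,y_0),\ldots,(t_m,y_m)$ are lines and that, for each $k$, the line $(t_{k-1},y_{k-1})$ meets the line $(t_k,y_k)$ at a point with first coordinate $s_k$. Then
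\begin{equation}\label{E:y0}
y_0=y_m+\sum_{k=1}^m s_k\bigl(P(t_k)-P(t_{k-1})\bigr).
\end{equation}
We regard the right side as a map $\Psi:\R^{d-1}\to\R^{d-1}$ of the first $d-1$ entries of the list $s_1,t_1,s_2,t_2,\ldots$, with everything else held fixed, and write $J=\det D\Psi$. By B\'ezout's theorem, a point has at most $(N+1)^{d-1}$ preimages at which $J\neq0$. Hence
\begin{equation}\label{E:area}
\int_{\R^{d-1}}(h\circ\Psi)\,|J|\lesssim\int_{\R^{d-1}}h\qquad\text{for all }h\geq0.
\end{equation}

\begin{proposition}\label{P:Jacobian}
Let $t_0,\ldots,t_m$ lie in one of the intervals $I_j$, and let $\tau_1,\ldots,\tau_d$ be the first $d$ entries of the list $t_0,t_1,t_1,t_2,t_2,\ldots$. Then
\begin{equation}\label{E:J}
|J|\gtrsim\prod_{k=1}^{m-1}|s_{k+1}-s_k|\;\prod_{i=1}^d|L(\tau_i)|^{1/d}\;\sideset{}{'}\prod_{i<j}|\tau_j-\tau_i|,
\end{equation}
where the prime indicates that the $m-1$ pairs $(i,j)=(2k,2k+1)$ are omitted. The last product has $\binom d2-m+1$ factors, at least $m$ of which have the form $|t_k-t_{k-1}|$.
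\end{proposition}

\begin{proof}
We have $\partial_{s_k}\Psi=P(t_k)-P(t_{k-1})$ and $\partial_{t_k}\Psi=(s_k-s_{k+1})P'(t_k)$, and the $t_k$ that vary are $t_1,\ldots,t_{m-1}$. Since the first coordinate of $\Gamma$ is $1$, column operations give
$$
|J|=\prod_{k=1}^{m-1}|s_{k+1}-s_k|\cdot\bigl|\det\bigl(\Gamma(t_0),\Gamma(t_1),\Gamma'(t_1),\Gamma(t_2),\Gamma'(t_2),\ldots\bigr)\bigr|,
$$
where the matrix has $d$ columns. Now divide \eqref{E:DW} by $\prod_{k=1}^{m-1}|\tau_{2k+1}-\tau_{2k}|$ and let $\tau_{2k+1}\to\tau_{2k}=t_k$. This proves \eqref{E:J}. For the last assertion, use the pairs $(1,2)$ and $(i,i+2)$, $1\leq i\leq d-2$, and note that $d-1\geq m$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The endpoint bound}\label{S:Endpoint}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{proposition}\label{P:endpoint}
Inequality \eqref{E:dual} holds for every $g\geq0$.
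\end{proposition}

We begin with some reductions. By the triangle inequality and monotone convergence, we may assume that $\{g>0\}$ is a bounded subset of $I\times\R^{d-1}$, where $I$ is a compact subinterval of one of the $I_j$. We may also assume that $g$ is bounded above and below by positive constants on this set. Put $u=X^*g$. By monotone convergence again, it is enough to bound $\int_\Omega u^n$, where $\Omega$ is a bounded set of positive measure on which $u$ is bounded below by a positive constant. These truncations serve only to make expectations finite, and no constant will depend on them. Multiplying $g$ by a scalar, we arrange that $\int_\Omega u^n=1$. Our goal is then
\begin{equation}\label{E:goal}
\int_I G^n|L|^{-\frac1{d-1}}\,dt\gtrsim1.
\end{equation}

Define
$$
f=u^{n-1}\chi_\Omega=u^{d/2}\chi_\Omega,\qquad v=Xf.
$$
We write $z=(s,x)$ for points and $\ell=(t,y)$ for lines, so that $z\in\ell$ means $x=y+sP(t)$. Since $\int fu=1$,
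$$
d\mu=f(z)g(\ell)\,ds\,dt\,dy=f(z)g(\ell)\,ds\,dt\,dx
$$
is a probability measure on the set of pairs $(z,\ell)$ with $z\in\ell$. Under $\mu$, the line $\ell$ has density $gv$. Given $\ell$, the coordinate $s$ of $z$ has density $e^{-a}$, and given $z$, the coordinate $t$ of $\ell$ has density $e^{-b}$, where
$$
a(z,\ell)=\log\frac{v(\ell)}{f(z)},\qquad b(z,\ell)=\log\frac{u(z)}{g(\ell)}.
$$
Set $A=\int a\,d\mu$ and $B=\int b\,d\mu$. These are the conditional entropies of $s$ given $\ell$ and of $t$ given $z$.

The functions $\log f$, $\log u$, $\log g$ and $\log|L|$ are bounded $\mu$-almost everywhere. Moreover, $\log v$ and $\log G$ are $\mu$-integrable. Indeed, $v$ and $G$ are bounded, and the densities of $\ell$ and $t$ have bounded support and are at most constant multiples of $v$ and $G^\nu$, respectively.

The key estimate is the following.

\begin{lemma}\label{L:key}
We have
\begin{equation}\label{E:key}
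(d-1)A+\binom d2B+\int\log\Bigl(|L(t)|\,\frac{g(\ell)^\nu}{G(t)^\nu}\Bigr)\,d\mu\leq C.
\end{equation}
\end{lemma}

Granting this for the moment, we prove the proposition.

\begin{proof}[Proof of Proposition~\ref{P:endpoint}]
Because $f=u^{d/2}$ on $\Omega$, the terms in \eqref{E:key} involving $u$ cancel:
$$
(d-1)a+\binom d2b=(d-1)\log\bigl(vg^{1-n}\bigr).
$$
Dividing \eqref{E:key} by $d-1$ and using $\nu/(d-1)=n-\nu$, we obtain
$$
\int\log\frac{gv}{H}\,d\mu\leq C,\qquad\text{where}\quad H=g^\nu G^{n-\nu}|L|^{-\frac1{d-1}}.
$$
As $\ell$ has density $gv$, Jensen's inequality gives
$$
-C\leq\int\log\frac H{gv}\,d\mu\leq\log\iint H\,dy\,dt=\log\int_I G^n|L|^{-\frac1{d-1}}\,dt.
$$
This is \eqref{E:goal}.
\end{proof}

To prove Lemma~\ref{L:key}, we consider the Markov chain
$$
\ell_0,\ z_1,\ \ell_1,\ z_2,\ \ell_2,\ \ldots,\qquad \ell_k=(t_k,y_k),\quad z_k=(s_k,x_k),
$$
in which $\ell_0$ has density $gv$ and each later term is drawn from the conditional distribution of $\mu$ given its predecessor. Each pair of neighbors has law $\mu$, and deleting the first two terms does not change the law of the chain. The chain is also reversible: given one term and all later ones, the earlier terms are generated from right to left by the same two rules.

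Define
\begin{gather*}
\lambda_k=\log|t_k-t_{k-1}|,\qquad W=\log u(z_1)-\log u(z_2),\\
\Delta=\lambda_1-b(z_1,\ell_1),\qquad\Delta'=\lambda_2-b(z_2,\ell_1).
\end{gather*}
Thus $\Delta$ and $\Delta'$ compare the turns at the two ends of the step along $\ell_1$ with their natural scales, and $W$ measures the change of scale between these ends. Given $\ell_1$, the pairs $(z_1,\ell_0)$ and $(z_2,\ell_2)$ are independent and identically distributed. Hence so are $\Delta$ and $\Delta'$, and $W$ has a symmetric law. For $i<j$, the variable $\log|t_j-t_i|$ is integrable, since $t_j$ has a bounded conditional density on $I$ given the preceding terms. The definitions give
\begin{equation}\label{E:lambda}
\E\lambda_k=B+\E\Delta,\qquad\lambda_1-\lambda_2=\Delta-\Delta'+W.
\end{equation}
The gain will be expressed through the nonnegative numbers
$$
w=\E W_+=\E W_-,\qquad M=\E\min\{\Delta_+,\Delta'_+\},
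$$
and the errors through
$$
\err=1+\E\log(1+|\Delta|)+\E\log(1+|W|).
$$
All three are finite. We will repeatedly use the subadditivity of $x\mapsto\log(1+|x|)$.

\begin{lemma}\label{L:spacing}
For $0\leq i<j$ and $k\geq1$,
\begin{align}
\E\log|t_j-t_i|&\geq B-C\err,\label{E:t}\\
\E\log|s_{k+1}-s_k|&\geq A+\tfrac d2w-C\err.\label{E:s}
\end{align}
Furthermore,
\begin{equation}\label{E:err}
\E\Delta_-\lesssim\err\lesssim1+\sqrt{M+w}.
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{L:separation} with $\mathcal F$ generated by the chain up to and including $z_j$, and with
$$
\xi=t_j,\qquad c=t_i,\qquad\beta=b(z_j,\ell_j),\qquad\sigma=b(z_j,\ell_{j-1}).
$$
Then $\beta-\sigma$ has the law of $\tilde\Delta-\Delta$, where $\tilde\Delta=\lambda_1-b(z_1,\ell_0)$. Interchanging $\ell_0$ and $\ell_1$ shows that $\tilde\Delta$ has the law of $\Delta$. Therefore
$$
\E\bigl(b(z_j,\ell_j)-\log|t_j-t_i|\bigr)_+\lesssim\err.
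$$
This implies \eqref{E:t}, and for $(i,j)=(0,1)$ it says that $\E\Delta_-\lesssim\err$.

For \eqref{E:s} we may take $k=1$. Let $a_1=a(z_1,\ell_1)$ and $a_2=a(z_2,\ell_1)$. Our choice of $f$ gives $a_2-a_1=\frac d2W$. Apply Lemma~\ref{L:separation} with $\mathcal F$ generated by $(z_1,\ell_1)$, and with $\xi=s_2$, $c=s_1$, $\beta=a_2$, $\sigma=a_1$. We obtain
$$
\E\bigl(a_2-\log|s_2-s_1|\bigr)_+\lesssim\err.
$$
By symmetry, the same bound holds with $a_1$ in place of $a_2$. Hence
$$
\E\log|s_2-s_1|\geq\E\max\{a_1,a_2\}-C\err=A+\tfrac d2w-C\err.
$$

It remains to bound $\err$. Conditional independence gives
$$
\PP(\Delta>x)^2\leq\E\bigl[\PP(\Delta>x\mid\ell_1)^2\bigr]=\PP(\Delta>x,\ \Delta'>x),
$$
and the integral of the right side over $x>0$ is $M$. By Cauchy--Schwarz,
$$
\E\log(1+\Delta_+)=\int_0^\infty\frac{\PP(\Delta>x)}{1+x}\,dx\leq\sqrt M.
$$
Using $\log(1+x)\leq\sqrt x$ for $\Delta_-$ and $|W|$, we conclude that
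$$
\err\leq1+\sqrt M+\sqrt{\E\Delta_-}+\sqrt{2w}\leq1+\sqrt M+C\sqrt\err+\sqrt{2w}.
$$
Since $\err$ is finite, \eqref{E:err} follows.
\end{proof}

The change of variables \eqref{E:area} is performed with $t_0$ fixed, so we will still have to integrate in $t_0$. For this we need an integrable weight that predicts $t_0$ from the far end of the path.

\begin{lemma}\label{L:kernel}
There is a random function $K\geq0$ on $\R$, determined by $t_m$ and $t_{m+1}$, such that $\int K=2\pi$ and
\begin{equation}\label{E:K}
-\E\log K(t_0)\leq B+m\,\E\Delta+(m-1)(w-M)+C\err.
\end{equation}
\end{lemma}

\begin{proof}
The function $\phi(x)=x(1+\log^2x)$ is increasing on $(0,\infty)$, because $\phi'(x)=(1+\log x)^2$, and $\int_0^\infty dx/\phi(x)=\pi$. With $\delta=|t_{m+1}-t_m|$, let
$$
K(t)=\frac1{\delta\,\phi(|t-t_m|/\delta)}.
$$
Then $\int K=2\pi$. Put $\Lambda=\max\{\lambda_1,\ldots,\lambda_m\}$. Since $|t_0-t_m|\leq me^\Lambda$, we have
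$$
-\log K(t_0)\leq\Lambda+C+2\log(1+|\Lambda-\lambda_{m+1}|).
$$
Now $|\Lambda-\lambda_{m+1}|\leq\sum_{k=1}^m|\lambda_{k+1}-\lambda_k|$, so by \eqref{E:lambda} the last term has expectation at most $C\err$. Also $\Lambda\leq\lambda_1+\sum_{k=1}^{m-1}(\lambda_{k+1}-\lambda_k)_+$, whence
$$
\E\Lambda\leq B+\E\Delta+(m-1)\,\E(\lambda_2-\lambda_1)_+.
$$
Finally, \eqref{E:lambda} gives
\begin{align*}
(\lambda_2-\lambda_1)_+&\leq\Delta'-\min\{\Delta,\Delta'\}+W_-\\
&\leq\Delta'-\min\{\Delta_+,\Delta'_+\}+\Delta_-+\Delta'_-+W_-.
\end{align*}
By \eqref{E:err}, the expectation of the last line is at most $\E\Delta-M+w+C\err$. This proves \eqref{E:K}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:key}]
Let $\mathcal G$ be the $\sigma$-algebra generated by the chain with its first $d$ terms deleted. What remains of the chain starts with $z_m$ if $d$ is odd and with $\ell_m$ if $d$ is even. In both cases $K$ and $y_m$ are $\mathcal G$-measurable.

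Given $\mathcal G$, the deleted terms are determined by their first coordinates, which are the first $d$ entries of the list $t_0,s_1,t_1,s_2,\ldots$. By reversibility, these $d$ numbers have conditional density $e^{-S}$, where
$$
S=\sum_{k=1}^m b(z_k,\ell_{k-1})+\sum_{k=1}^{d-m}a(z_k,\ell_k).
$$
Let $\omega=g^\nu/G^\nu$, with $\omega=0$ where $G=0$. Then $\int\omega(t,y)\,dy\leq1$ for every $t$. By \eqref{E:y0} we have $y_0=\Psi$, so \eqref{E:area} yields
$$
\E\bigl[e^S\,|J|\,K(t_0)\,\omega(\ell_0)\bigm|\mathcal G\bigr]
\leq\int_\R K(t_0)\Bigl(\int_{\R^{d-1}}\omega(t_0,\Psi)\,|J|\Bigr)\,dt_0\lesssim1.
$$
Taking expectations and applying Jensen's inequality, we get
\begin{equation}\label{E:Jensen}
mB+(d-m)A+\E\log|J|+\E\log K(t_0)+\E\log\omega(\ell_0)\leq C.
\end{equation}

Next we take logarithms in \eqref{E:J} and average. Every $\tau_i$ has the law of $t_0$, so the torsion factors contribute exactly $\E\log|L(t_0)|$. We use \eqref{E:s} for the factors involving the $s_k$. In the last product, we use \eqref{E:lambda} for $m$ of the factors $|t_k-t_{k-1}|$ and \eqref{E:t} for all the others. The result is
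\begin{equation}\label{E:logJ}
\begin{aligned}
\E\log|J|\geq{}&\E\log|L(t_0)|+(m-1)\bigl(A+\tfrac d2w\bigr)\\
&+\Bigl(\binom d2-m+1\Bigr)B+m\,\E\Delta-C\err.
\end{aligned}
\end{equation}

When \eqref{E:K} and \eqref{E:logJ} are inserted into \eqref{E:Jensen}, the terms $m\,\E\Delta$ cancel. We find that the left side of \eqref{E:key} is at most
$$
C\err-(m-1)\Bigl(M+\bigl(\tfrac d2-1\bigr)w\Bigr).
$$
Since $d\geq3$, we have $m-1\geq1$ and $\frac d2-1\geq\frac12$. By \eqref{E:err}, the last expression is therefore at most
$$
C+C\sqrt{M+w}-\tfrac12(M+w),
$$
which is bounded above by a constant depending only on $d$ and $N$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Interpolation}\label{S:Interpolation}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{proof}[Proof of Theorem~\ref{T:main}]
The case $\theta=1$ of \eqref{E:main} is Proposition~\ref{P:endpoint}, and it implies \eqref{E:rwt} by H\"older's inequality. The case $\theta=0$, namely $\|Xf\|_{L^\infty(L^1)}\leq\|f\|_{L^1}$, follows from Fubini's theorem.

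For $0<\theta<1$, put $f_0=|f|^{p_\theta}$ and $f_1=|f|^{p_\theta/p_1}$, so that $|f|=f_0^{1-\theta}f_1^\theta$. H\"older's inequality in $s$ gives $|X_\theta f|\leq(Xf_0)^{1-\theta}(X_1f_1)^\theta$. Applying it again in $y$ and then in $t$, we obtain
$$
\|X_\theta f\|_{L^{q_\theta}(L^{r_\theta})}
\leq\|Xf_0\|_{L^\infty(L^1)}^{1-\theta}\|X_1f_1\|_{L^{q_1}(L^{r_1})}^\theta
\lesssim\|f_0\|_{L^1}^{1-\theta}\|f_1\|_{L^{p_1}}^\theta
=\|f\|_{L^{p_\theta}}.\qedhere
$$
\end{proof}

\end{document}
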